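\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Topological types of universal Picard varieties]{Topological types of universal Picard varieties and their compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the topology of the universal Picard variety $P_{d,g}$, and of Caporaso's compactification $\Pb_{d,g}$, depends on the degree. In both cases, and for every $g\ge3$, the spaces of degrees $d$ and $d'$ are homeomorphic if and only if $d'\equiv\pm d$ modulo $2g-2$. Over smooth curves the degree is detected by a twisted Chern class. In the compactification it is detected by the singularities, chiefly through the normal bundles of lines and planes fixed by elementary abelian $3$-groups. In particular, the compactifications without strictly semistable sheaves, which all have the same Betti numbers, fall into $\varphi(2g-2)/2$ homeomorphism types.
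\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify the universal Picard varieties and their compactifications up to homeomorphism. The classification holds in every degree and in every genus $g\ge3$. We work over $\C$ throughout.

Let $P_{d,g}$ be the coarse moduli space of pairs $(C,L)$, where $C$ is a smooth curve of genus $g$ and $L$ is a line bundle of degree $d$. Let $\Pb_{d,g}$ be its compactification over the moduli space of stable curves, due to Caporaso \cite{cap}. Tensoring with the dualizing sheaf and taking duals show that these varieties depend only on $\pm d$ modulo $2g-2$. The problem is whether there are any other coincidences. In \S\ref{sec:review} we recall the construction of $\Pb_{d,g}$ and its local structure. In \S\ref{sec:orb} we show that a homeomorphism must respect the orbifold structure, wherever there is one.

In \S\ref{sec:open} we treat smooth curves. Here the universal Picard variety is an affine torus bundle, whose monodromy does not depend on $d$. The degree enters through the twisted Chern class, which is the extension class of the orbifold fundamental group $\Pi_{d,g}$. A short argument from theorems of Morita, Ivanov and McCarthy gives the following.

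\begin{theorem}\label{thm:open}
Let $g\ge3$. The following are equivalent:
\begin{enumerate}
\item $P_{d,g}$ and $P_{d',g}$ are homeomorphic;
\item $\Pi_{d,g}$ and $\Pi_{d',g}$ are isomorphic;
\item $d'\equiv\pm d\pmod{2g-2}$.
\end{enumerate}
The profinite completions of $\Pi_{d,g}$ and $\Pi_{d',g}$ are isomorphic as soon as $\gcd(d,2g-2)=\gcd(d',2g-2)$.
\end{theorem}

A homeomorphism of the compactifications need not preserve the boundary or the fibration, so a different invariant is required for them. We construct one in \S\ref{sec:fixed}. It comes from stable curves whose irrational components are all copies of the elliptic curve with an automorphism of order $3$. A large group $(\Z/3)^r$ acts on the compactified Jacobian of such a curve, and certain components of its fixed locus are toric varieties. Proposition \ref{prop:normal} reads off the facets of the corresponding polytopes from Stiefel--Whitney classes of normal bundles. Proposition \ref{prop:transport} shows that a homeomorphism carries suitable fixed components to components of the same kind. In \S\ref{sec:main} we recover the degree from these polytopes, which gives our main result.

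\begin{theorem}\label{thm:main}
Let $g\ge3$ and $d,d'\in\Z$. Then $\Pb_{d,g}$ and $\Pb_{d',g}$ are homeomorphic if and only if $d'\equiv\pm d\pmod{2g-2}$.
\end{theorem}

The closest earlier results concern algebraic maps. Bini, Fontanari and Viviani \cite{bfv} proved that the same congruence classifies the $P_{d,g}$ up to birational equivalence for $g\ge22$. Casalaina-Martin, Kass and Viviani \cite{ckv2} extended this to $g\ge12$. These proofs recover the map to the moduli space of curves from the pluricanonical systems, so they apply neither to homeomorphisms nor to small genus. Isomorphisms commuting with that map were studied by Kass and Pagani \cite{kp}. Theorem \ref{thm:main} shows that in every genus $g\ge3$ there are exactly $g$ homeomorphism types, and hence exactly $g$ isomorphism classes.

On the topological side, several invariants are known not to depend on the degree. There are no strictly semistable sheaves precisely when $\gcd(d-g+1,2g-2)=1$. For all such $d$ the Betti numbers of $\Pb_{d,g}$ agree, by the support theorem of Migliorini, Shende and Viviani \cite{msv}; see also Wood \cite{wood} for the orbifold Euler characteristic. Writing $\varphi$ for Euler's function, we obtain:

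\begin{corollary}
For $g\ge3$, the varieties $\Pb_{d,g}$ with $\gcd(d-g+1,2g-2)=1$ have the same Betti numbers but represent exactly $\varphi(2g-2)/2$ homeomorphism types.
\end{corollary}

For curves with marked points, Bae, Maulik, Shen and Yin \cite{bmsy} showed that the cohomology ring of a fine compactified universal Jacobian can depend on the stability condition. For one-dimensional sheaves on $\PP^2$, Lim, Moreira and Pi \cite{lmp} obtained an analogue of Theorem \ref{thm:main} from the cohomology ring. Our method does not use this ring, and we do not decide whether $H^*(\Pb_{d,g},\mathbb{Q})$ already determines $\pm d$.

\section{Review of the compactified Picard variety}\label{sec:review}

\subsection{Semistable sheaves}

Fix $g\ge3$ and put
\[
\theta=\frac{d-g+1}{2g-2}.
\]
We write $\theta'$ for the number attached to a second degree $d'$. Then $d'\equiv\pm d\pmod{2g-2}$ if and only if $\theta'\equiv\pm\theta$. Here and below, congruences with no stated modulus are modulo $\Z$. We let $b$ be the denominator of $2\theta$ in lowest terms. It divides $g-1$.

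The \emph{weight} of a subcurve $Y$ of a stable curve $C$ is $w(Y)=\deg\omega_C|_Y$. If $Y$ is connected of arithmetic genus $p$ and meets the rest of $C$ in $k$ points, then $w(Y)=2p-2+k$. A torsion-free sheaf $F$ of rank one with $\chi(F)=d-g+1$ is \emph{semistable} if $\chi(F_Y)\ge\theta w(Y)$ for all $Y$, where $F_Y$ is $F|_Y$ modulo torsion. The points of $\Pb_{d,g}$ are the pairs $(C,F)$ with $F$ polystable \cite{cap,pan}. It is a projective variety of dimension $4g-3$. The operations $F\mapsto F\otimes\omega_C$ and $F\mapsto\mathcal{H}om(F,\omega_C)$ preserve semistability and replace $\theta$ by $\theta+1$ and $-\theta$. Thus the congruence in Theorems \ref{thm:open} and \ref{thm:main} is sufficient.

Let $D$ be the base of a Kuranishi family of $C$, and let $J\to D$ be the relative moduli space of semistable sheaves. Its fibres have dimension $g$. The stacks $[J/\Aut(C)]$ glue to a Deligne--Mumford stack, representable over $\Mb_g$, with coarse space $\Pb_{d,g}$. Isotropy groups and orbifold structures will always refer to this stack.

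\subsection{Local structure}\label{sec:local}

We use the local description of $J$ from \cite{ckv1}; see also \cite{ckv2}. Let $F$ be polystable, let $S$ be the set of nodes where $F$ is not locally free, and let $C_S$ be the normalization of $C$ at $S$. The deformation space of $(C,F)$ is smooth, with the following coordinates:
\begin{enumerate}
\item[(a)] coordinates on $H^1(C_S,\cO)$;
\item[(b)] coordinates on the space of locally trivial deformations of $C$;
\item[(c)] a smoothing parameter $t_e$ for each node $e\notin S$;
\item[(d)] two coordinates $x_e,y_e$ for each $e\in S$.
\end{enumerate}
For $e\in S$ the smoothing parameter is $t_e=x_ey_e$, and the sheaf fails to be locally free at $e$ exactly along $x_e=y_e=0$. The group $\Aut(F)$ has one factor $\C^*$ for each connected component of $C_S$. It multiplies $x_e$ by the ratio of the scalars on the two branches at $e$, and $y_e$ by the inverse ratio. It fixes the other coordinates. The germ of $J$ at $F$ is the quotient by this action. The description is compatible with automorphisms of the pair $(C,F)$.

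\begin{definition}
The point $(C,F)$ is \emph{tame} if every $e\in S$ whose branches lie on different connected components of $C_S$ is a separating node of $C$.
\end{definition}

At a tame point, passing to the quotient just replaces $x_e,y_e$ by $t_e$ for the separating nodes in $S$. So the tame locus is open, and $J$ is smooth there. When discussing a tame point, we will remove the separating nodes from $S$. Then $C_S$ is connected, and (a)--(d) are coordinates on $J$ itself.

Suppose that $C=Y\cup Y'$, where $Y,Y'$ are smooth and meet in $k\ge2$ points, and that $\theta w(Y)\in\Z$. Take line bundles on $Y$ and $Y'$ with Euler characteristics $\theta w(Y)$ and $\theta w(Y')$. Their direct sum is polystable and not tame. As the curves and line bundles vary, we obtain a locus of codimension $2k-1$, which we call a \emph{wall stratum} with $k$ nodes.

\begin{proposition}\label{prop:wall}
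The wall strata are open in the non-tame locus, and their union is dense in it. Every homeomorphism $\Pb_{d,g}\to\Pb_{d',g}$ maps the non-tame locus onto the non-tame locus.
\end{proposition}

\begin{proof}
Along a wall stratum, $J$ is locally the product of the stratum with the cone of $k\times k$ matrices of rank at most one. Points off the vertex of the cone are tame, which proves openness. At an arbitrary non-tame point, form the graph with a vertex for each connected component of $C_S$ and with edge set $S$. It has an edge that is neither a loop nor a bridge. Divide the vertices into two connected parts joined by this edge. There are then at least two edges between the parts. Keeping $x_e=y_e=0$ on those edges and smoothing all other nodes, we enter a wall stratum.

For the second assertion, we show that the non-tame locus is the closure of the set where $\Pb_{d,g}$ is not a rational homology manifold. Tame points are finite quotient singularities, so they do not belong to this set. The link of the cone above is a circle bundle over $\PP^{k-1}\times\PP^{k-1}$ with second Betti number $1$, so it is not a rational homology sphere. At a general point of a wall stratum no automorphism exchanges $Y$ and $Y'$, because the two pointed curves vary independently and $g\ge3$. The isotropy group therefore acts on the local model through a connected product of general linear groups. It acts trivially on local homology, and so the quotient is not a rational homology manifold.
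\end{proof}

\subsection{Torus orbits}\label{sec:orbits}

Suppose that the components of $C$ are smooth. Let $T$ be the torus of line bundles that are trivial on each component. Its dimension is the first Betti number of the dual graph. To a line bundle $L$ of degree $d$ we attach a polytope $Q(L)$. A point of $Q(L)$ assigns a number $\eta_h\in[0,1]$ to each branch $h$ of each node, so that the two numbers at a node add up to $1$ and
\begin{equation}\label{eq:flow}
\sum_{h\in\partial Y}\eta_h=\chi(L|_Y)-\theta w(Y)
\end{equation}
for every component $Y$. Here $\partial Y$ is the set of branches on $Y$ at nodes joining $Y$ to the rest of $C$. Equation \eqref{eq:flow} then holds for every subcurve. We say that a node is \emph{saturated} at a point of $Q(L)$ if its two numbers are $0$ and $1$. We call $L$ \emph{interior} if $Q(L)$ has a point at which no non-separating node is saturated.

We need the following description of the orbits of $T$, due to Oda and Seshadri \cite{os}; see also \cite{ale}. Interior line bundles are semistable, and they represent exactly the points of $J$ over $C$ whose polystable sheaf is locally free at all non-separating nodes. For such an $L$, the orbit $T\cdot L$ has dimension $\dim T$. The orbits in its closure are given by the faces of $Q(L)$, with the same dimensions and incidences. On the orbit of a face, the polystable sheaf fails to be locally free exactly at the nodes saturated on that face. In particular this orbit is tame if and only if normalizing the saturated non-separating nodes leaves $C$ connected.

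It is convenient to read the defining equations modulo $\Z$. They then cut out a compact torus, which does not depend on $L$. Each non-separating node is saturated along a hypersurface in this torus. The regions into which these hypersurfaces divide it are the relative interiors of the polytopes $Q(L)$ with $L$ interior. Indeed, lifting a point of a region to numbers in $[0,1]$ defines a multidegree by \eqref{eq:flow}.

\section{Homeomorphisms and the orbifold structure}\label{sec:orb}

\subsection{Automorphisms with large fixed loci}

The \emph{codimension} of an element of the isotropy group at a tame point will mean the codimension of its fixed locus in $J$ at that point.

\begin{lemma}\label{lem:noref}
Every non-trivial element $\sigma$ of an isotropy group at a tame point has codimension at least $2$.
\end{lemma}

\begin{proof}
The fixed locus lies over $D^\sigma\ne D$, so we may assume that $D^\sigma$ is a divisor. Its general member is then hyperelliptic of genus $3$, or has a single node cutting off an elliptic tail \cite{hm}. In either case the fibre of $J$ is a torsor under an abelian variety on which $\sigma$ acts non-trivially.
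\end{proof}

Let $E$ be the elliptic curve admitting an automorphism of order $3$ with fixed points, and call these fixed points $p,q,o$. A component of a stable curve is a \emph{bead} if it is a copy of $E$ meeting the rest of the curve exactly at $p$ and $q$. It is a \emph{tip} if it is a copy of $E$ meeting the rest exactly at $p$. In either case the automorphism extends by the identity to the whole curve. We call this extension and its inverse the \emph{rotations} of the component.

\begin{lemma}\label{lem:three}
Let $\sigma$ be an element of order $3$ and codimension at most $5$ in the isotropy group of a tame point $(C,F)$. Then $\sigma$ is either a rotation of a tip, of codimension $3$, or a rotation of a bead, of codimension $5$. Moreover, for $e\in S$, it fixes both $x_e$ and $y_e$ if $e$ does not lie on that component, and fixes exactly one of them otherwise.
\end{lemma}

\begin{proof}
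Let $c(\sigma)$ be the codimension of the invariants in $T_CD\oplus H^1(C,\cO)$. We first compare it with the codimension of $\sigma$. The kernel of $H^1(C,\cO)\to H^1(C_S,\cO)$ is $\C^S$. A free orbit in $S$ contributes $2+2$ to $c(\sigma)$, through this kernel and the $t_e$. It contributes $4$ to the codimension, through the $x_e,y_e$. At a fixed node in $S$, the branches are preserved, and the eigenvalues on $x_e,y_e$ multiply to the eigenvalue on $t_e$. Hence the codimension is at least $c(\sigma)$. Equality holds exactly when, at each fixed node in $S$, the number of non-trivial eigenvalues on $x_e,y_e$ equals the number on $t_e$.

Next we determine when $c(\sigma)\le5$. The number $c(\sigma)$ is constant along $D^\sigma$, so we pass to a general member of this family. Its nodes are fixed, with non-trivial eigenvalue on $t_e$, and hence its components are preserved. Consider the normalization of a component on which $\sigma$ acts non-trivially. Let it have genus $\gamma$, quotient genus $\gamma_0$ and $r$ fixed points, of which $k$ lie over nodes. Put $\mu=\gamma-\gamma_0=2\gamma_0-2+r$. Stability gives $\mu\ge1$. This component contributes
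\[
(3\gamma-3+k)-(3\gamma_0-3+r)+\mu=3\mu+2\gamma_0-2+k
\]
to $c(\sigma)$, and each node contributes $1$.

If the curve is smooth, then $c(\sigma)\le5$ forces $g=\mu+\gamma_0\le2$. If $\sigma$ is non-trivial on at least two components, the inequality forces two elliptic curves with a single node, so again $g=2$. Thus there is one such component, with $k\ge1$ and $\mu=1$. A cyclic cover cannot have exactly one branch point, so $\gamma_0=0$ and $\gamma=1$. For $k=3$ we get $c(\sigma)\ge6$, while $k=2$ with a single node gives $g=2$. What remains is a tip, with $c(\sigma)=3$, or a bead, with $c(\sigma)=5$. The pointed curves $(E,p)$ and $(E,p,q)$ do not vary in the family, so the same description holds for $C$.

For a bead, the codimension must now equal $c(\sigma)$, and the last assertion is the condition for equality. For a tip, the two branches at any $e\in S$ lie in the same stable summand of $F$, and remain connected in its support, normalized at $S$, after the tip is removed. An isomorphism $\sigma^*F\cong F$ is a single scalar on that connected curve. So $\sigma$ fixes $x_e$ and $y_e$, and its codimension is $3$.
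\end{proof}

\subsection{Lifting homeomorphisms}

The next lemma recovers orbifold charts from local fundamental groups, in the manner of Prill \cite{prill}. For an open set $X$ of tame points, let $X^\circ\subset X$ be the locus with trivial isotropy.

\begin{lemma}\label{lem:lift}
Let $X\subset\Pb_{d,g}$ and $X'\subset\Pb_{d',g}$ be open sets of tame points, and let $f:X\to X'$ be a homeomorphism.
\begin{enumerate}
\item We have $f(X^\circ)=X'^\circ$.
\item Suppose that $X=[M/\Gamma]$ as an orbifold, where $M$ is a connected complex manifold and $\Gamma$ is finite. Then $X'=[M'/\Gamma]$ for a complex manifold $M'$, and $f$ lifts to a $\Gamma$-equivariant homeomorphism $M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By considering minimal non-trivial isotropy groups, we see that $X\setminus X^\circ$ has a dense set of points with local model $\C^k\times(\C^m/G)$, where $G\ne1$ acts freely on $S^{2m-1}$. Lemma \ref{lem:noref} gives $m\ge2$. The local integral homology at such a point is a shift of the reduced homology of $S^{2m-1}/G$. If $G$ is not perfect, then $H_1(S^{2m-1}/G)$ is non-zero and finite. If $G$ is perfect, then $G\cong SL(2,\mathbb{F}_5)$ by a theorem of Zassenhaus \cite[Chapter 6]{wolf}. In that case $G$ has an element of order $3$, so $m\ge3$ by Lemma \ref{lem:three}, and $H_3(S^{2m-1}/G)=\Z/120$. Thus $X\setminus X^\circ$ is the closure of the set of non-manifold points. This proves (1).

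By Lemma \ref{lem:noref}, the free locus in a ball chart is simply connected. So the isotropy group at $x$ is $\pi_1(V\cap X^\circ)$ for a basis of neighbourhoods $V$ of $x$, and likewise in $X'$. Use $f$ to transport the $\Gamma$-covering of $X^\circ$ to $X'^\circ$. The resulting covering is trivial on the free locus of each ball chart, so it extends to an orbifold covering $M'\to X'$. The isotropy groups of $M'$ are the kernels of the maps from the local fundamental groups to $\Gamma$. These kernels are trivial for $X$, hence for $X'$, and so $M'$ is a manifold.

Finally, $M$ and $M'$ are the completions, in the sense of Fox \cite{fox}, of the same unbranched covering. Explicitly, a point over $x$ is a compatible choice of a component over $V\cap X^\circ$ for each neighbourhood $V$ of $x$. This gives the required homeomorphism.
\end{proof}

\section{The Picard variety over smooth curves}\label{sec:open}

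\subsection{The twisted Chern class}

Let $\Mod_g$ be the mapping class group of a closed surface of genus $g$, and let $H$ be the first integral homology of the surface. There is an extension
\[
1\to H\to\Pi_{d,g}\to\Mod_g\to1 .
\]
Its class $c_d\in H^2(\Mod_g,H)$ is the twisted Chern class of the affine torus bundle $\mathrm{Pic}^d$ over the classifying space of $\Mod_g$, and it vanishes exactly when that bundle has a section. The union of the $\mathrm{Pic}^d$ is a bundle of groups. So the translation parts of the transition functions of $\mathrm{Pic}^d$ are $d$ times those of $\mathrm{Pic}^1$, and $c_d=dc_1$. This is the argument used for spectral curves in \cite[\S3]{bs}. The next lemma goes back to Morita \cite{mor}; see also \cite{erw}.

\begin{lemma}\label{lem:order}
The class $c_1$ has order $2g-2$.
\end{lemma}

\begin{proof}
The canonical bundle is a section of $\mathrm{Pic}^{2g-2}$, so the order is $(2g-2)/r$ for some $r$. Let $s$ be a section of that degree. Homotopy classes of sections of $\mathrm{Pic}^0$ are classified by $H^1(\Mod_g,H)$, which vanishes \cite{mor}. Hence $s^{\otimes r}$ is homotopic to the canonical section. Lifting this homotopy through the $r$-th power map produces an $r$-spin structure invariant under $\Mod_g$.

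An $r$-spin structure gives a winding number $\phi(\alpha)\in\Z/r$ for each oriented simple closed curve \cite{hj}. A Dehn twist about $\alpha$ changes $\phi(\beta)$ by $\pm\langle\beta,\alpha\rangle\phi(\alpha)$, so invariance forces $\phi$ to vanish on non-separating curves. But the values on the boundary of a pair of pants add up to $\pm1$. Choosing all three boundary curves non-separating, we get $r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}

We have seen that (3) implies (1). Lemma \ref{lem:noref} gives $\pi_1(P_{d,g}^\circ)=\Pi_{d,g}$, so (1) implies (2) by Lemma \ref{lem:lift}.

Now let $\Phi:\Pi_{d,g}\to\Pi_{d',g}$ be an isomorphism. For $g\ge3$, the group $\Mod_g$ has no non-trivial abelian normal subgroup \cite{iva2}. Hence $\Phi$ preserves $H$ and induces an automorphism of $\Mod_g$. Every such automorphism is conjugation by a mapping class, possibly orientation reversing \cite{iva1,mcc}. After composing $\Phi$ with an inner automorphism, and if necessary with the automorphism given by complex conjugation, we may assume that it induces the identity on $\Mod_g$. On $H$ it then commutes with $Sp(2g,\Z)$, so it is $\pm1$. Thus $c_{d'}=\pm c_d$, and (3) follows from Lemma \ref{lem:order}.

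Suppose finally that $\gcd(d,2g-2)=\gcd(d',2g-2)$. For each $m\ge1$ there is an integer $k$ prime to $m$ with $kd\equiv d'\pmod{2g-2}$. Multiplication by $k$ on $H$ extends to a homomorphism $\Pi_{d,g}\to\Pi_{d',g}$, which becomes an isomorphism modulo $mH$. So the two groups have the same finite quotients. As they are finitely generated, their profinite completions are isomorphic. \qed

\section{Fixed loci over rigid curves}\label{sec:fixed}

\subsection{Toric components and their normal bundles}

\begin{definition}
A stable curve is \emph{rigid} if each component is a bead, a tip, or a smooth rational curve with three nodes, and no two rational components meet. Its \emph{chains} are the connected components of the union of its elliptic components.
\end{definition}

Let $C$ be rigid. For each elliptic component $v$, let $\sigma_v$ be the rotation acting by $e^{2\pi i/3}$ on the tangent spaces at the fixed points of $v$. The $\sigma_v$ form a basis of a group $A\cong(\Z/3)^r$. This is the kernel of the action of $\Aut(C)$ on the dual graph. We write characters of $A$ additively and let $\varepsilon_v$ be the dual basis. The \emph{support} of a character is the set of those $v$ for which it is non-trivial on $\sigma_v$. For a node $e$, let $\varepsilon_e\ne0$ be the sum of the $\varepsilon_v$ over the elliptic components through $e$.

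The group $A$ acts on the smoothing direction of $e$ by $\varepsilon_e$. On $H^1(v,\cO)$, and on the deformations of the pointed curve $v$, it acts by the characters $\pm\varepsilon_v$. It acts trivially on $T$. Every multidegree is realized by an $A$-invariant line bundle: take a divisor supported at the points $o$ and at smooth points of the rational components.

\begin{definition}
A \emph{toric component} over $C$ is the closure $R\subset J$ of the $T$-orbit of an interior line bundle whose point in $J$ is fixed by $A$, provided that all points of $R$ are tame.
\end{definition}

At a point of the open orbit, the invariant part of the tangent space of $J$ is the Lie algebra of $T$. So $R$ is a connected component of $J^A$, and it is a smooth projective toric variety. Along $R$, the element $\sigma_v$ has codimension $5$ for a bead and $3$ for a tip. Let $D_e\subset R$ be the locus where $e\in S$. For a character $\psi\ne0$, define
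\begin{equation}\label{eq:omega}
\omega_\psi(R)=w_2\bigl(J^{\ker\psi}\bigr)\big|_R+w_2(R)\in H^2(R,\Z/2).
\end{equation}

\begin{proposition}\label{prop:normal}
Each $D_e$ is empty or a smooth divisor, and
\[
\omega_\psi(R)=\sum_{\varepsilon_e=\pm\psi}[D_e].
\]
\end{proposition}

\begin{proof}
At a point of $R$, choose the coordinates of \S\ref{sec:local} to be eigenfunctions for $A$. Since $S$ is empty on a dense subset of $R$, for each $e\in S$ one of $x_e,y_e$ does not vanish identically on $R$. Call it $x_e$. It is invariant, and therefore a coordinate on $R$. The direction $\partial/\partial y_e$ has character $\varepsilon_e$, and $D_e$ is given by $x_e=0$.

Let $N_\psi$ be the $\psi$-eigenbundle of $TJ|_R$. The differential of $J\to D$ maps $N_\psi$ to a trivial bundle. Locally this map kills the directions (a), is the identity on the directions (b) and (c), and sends $\partial/\partial y_e$ to $x_e\,\partial/\partial t_e$. Its cokernel therefore has divisor $\sum_{\varepsilon_e=\psi}D_e$. Its kernel is trivialized by the infinitesimal action of the generalized Jacobian, because $H^1(C,\cO)\to H^1(C_S,\cO)$ is an isomorphism on $\psi$-eigenspaces. Hence
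\[
c_1(N_\psi)=-\sum_{\varepsilon_e=\psi}[D_e].
\]
The normal bundle of $R$ in $J^{\ker\psi}$ is $N_\psi\oplus N_{-\psi}$. Reducing modulo $2$ gives the formula.
\end{proof}

\subsection{Transport by a homeomorphism}

\begin{proposition}\label{prop:transport}
Suppose that $\Pb_{d,g}$ and $\Pb_{d',g}$ are homeomorphic. Let $R$ be a toric component of degree $d$ over a rigid curve $C$, with stabilizer $\Gamma\subset\Aut(C)$. Assume either that $R\cong\PP^1$ and $C$ has exactly one rational component, or that $R\cong\PP^2$. Then there is a toric component $R'$ of degree $d'$ over a rigid curve $C'$ with the following properties.
\begin{enumerate}
\item The curves $C$ and $C'$ have the same number of rational components. There is a bijection $v\mapsto v'$ between their elliptic components which preserves beads, tips and intersections.
\item There is a homeomorphism $R\to R'$ which identifies $\omega_\psi(R)$ with $\omega_\psi(R')$ for all $\psi\ne0$. Here the two groups of rotations are identified by $\sigma_v\mapsto\sigma_{v'}^{\pm1}$, for suitable signs.
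\item The isotropy group at each point of $R'$ embeds in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $A$ is normal in $\Aut(C)$, the translates of $R$ are equal or disjoint. So a small $\Gamma$-invariant tubular neighbourhood $M$ of $R$ in $J$ gives an open suborbifold $[M/\Gamma]$, with $M^A=R$. By Proposition \ref{prop:wall} and Lemma \ref{lem:lift}, its image is an open suborbifold $[M'/\Gamma]$, and $M'$ is equivariantly homeomorphic to $M$. Put $R'=M'^A$. This is a compact complex manifold homeomorphic to $R$. It is projective, being finite over $\Pb_{d',g}$.

The fixed loci of subgroups of $A$ have the same dimensions in $M$ and $M'$. So each $\sigma_v$ has the same codimension along $R'$ as along $R$. Likewise, each pair of characters $\pm\psi$ has the same total multiplicity in the two tangent representations.

Let $(C',F')$ be the pair at a point of $R'$. By Lemma \ref{lem:three}, $\sigma_v$ acts on $C'$ as a rotation of a component $v'$ of the same kind as $v$. The components $v'$ are distinct because the $\sigma_v$ are independent. Let $Z$ be the union of the remaining components, marked at the points where it meets the $v'$. Its weight is the number of rational components of $C$.

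We claim that $Z$ is a disjoint union of three-pointed rational curves. The nodes on the $v'$ persist along $R'$, since $A$ acts non-trivially on their smoothing parameters. As $R'$ is simply connected, we may label them and obtain a map
\[
R'\longrightarrow\prod_i\Mb_{p_i,k_i}
\]
classifying the connected components of $Z$. By Lemma \ref{lem:three}, all the coordinates which deform $Z$ are $A$-invariant, including $x_e$ and $y_e$ at nodes of $Z$. The map is therefore open, and hence surjective. If $R\cong\PP^1$, then $w(Z)=1$, and the only alternative to the claim is type $(1,1)$. In that case the modulus of $Z$ and $H^1(Z,\cO)$ would give two invariant directions at a general point of the curve $R'$, which is impossible. If $R\cong\PP^2$, a factor of positive dimension must be $\Mb_{0,4}$, $\Mb_{0,5}$, $\Mb_{1,1}$ or $\Mb_{1,2}$. Each of these maps onto a curve. A fibre of the resulting map from $R'$ would be a non-zero homology class of square zero, which cannot exist as $R'$ is homeomorphic to $\PP^2$. This proves the claim, and so $C'$ is rigid.

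Counting branches shows that $C$ and $C'$ have the same number of nodes joining two elliptic components. Along $R$, each such node contributes one character with support of size two to the tangent representation, and there are no others. Now consider $(C',F')$. For $e\in S$, Lemma \ref{lem:three} shows that the supports of the characters of $x_e$ and $y_e$ partition the support of $\varepsilon_e$. So here too, characters with support of size two come only from nodes joining two elliptic components, and each such node gives at most one. Since the multiplicities agree, each gives exactly one, and the supports match. This proves (1). It also shows that one of $x_e,y_e$ is invariant for every $e\in S$. Hence $S$ is empty at a general point of $R'$.

Let $J'$ be the degree $d'$ family over the Kuranishi base of $C'$. Since $C'$ has no $A$-invariant deformations, all of $R'$ lies over $C'$. A simply connected neighbourhood of $R'$ thus maps to $J'$ by an $A$-equivariant local isomorphism. Under this map $R'$ covers a compact, tame component of $J'^A$ which contains an interior line bundle. That component is $T$-invariant of dimension $\dim T$, so it is a toric component. It is simply connected, and we may identify it with $R'$.

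Stiefel--Whitney classes of manifolds are topological invariants \cite{thom}, so (2) follows from \eqref{eq:omega} and the equivariant homeomorphism $M\to M'$. Finally, (3) holds because $[M'/\Gamma]$ is an open suborbifold.
\end{proof}

\section{Topological types of the compactification}\label{sec:main}

Throughout this section we assume that $\Pb_{d,g}$ and $\Pb_{d',g}$ are homeomorphic.

\subsection{The degree modulo $g-1$}

On a curve whose dual graph has one cycle, a stability condition reorders the nodes of that cycle. Pagani and Tommasi \cite{pt} used such cyclic orders to describe fine compactified Jacobians in genus one. We only need to identify two consecutive nodes.

\begin{proposition}\label{prop:cycle}
We have $2\theta'\equiv\pm2\theta$.
\end{proposition}

\begin{proof}
Let $b'$ be the denominator of $2\theta'$. By symmetry we may assume $b\ge b'$, and there is nothing to prove if $b=1$. Let $C$ have one rational component. Attach to it a chain of $b-1$ beads by both ends, and a chain of $g-1-b$ beads followed by a tip. This is a rigid curve of genus $g$. Number the nodes of its cycle $e_0,\dots,e_{b-1}$ in order, with $e_0$ and $e_{b-1}$ on the rational component.

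The torus of \S\ref{sec:orbits} is a circle. As coordinate we take the number $\eta$ on the elliptic branch at $e_0$. Applying \eqref{eq:flow} to the first $j$ beads shows that $e_j$ is saturated at $\eta\equiv-2j\theta$. These are $b$ distinct, equally spaced points. Choose $0<k<b$ with $2k\theta\equiv1/b$. Then the points of $e_0$ and $e_k$ bound a region. We obtain a toric component $R\cong\PP^1$ on which $D_{e_0}$ and $D_{e_k}$ are points and all other $D_e$ are empty.

Apply Proposition \ref{prop:transport}. The curve $C'$ has one rational component and the same chains as $C$, so it has the same dual graph. Since $R'$ is tame, exactly one node of the cycle is saturated at each end of its polytope. If $b=2$, this says that $2\theta'\not\equiv0$, and we are done.

If $b\ge3$, the characters $\varepsilon_{e_j}$ have distinct supports. By Propositions \ref{prop:normal} and \ref{prop:transport}(2), the nodes saturated at the two ends are again $e_0$ and $e_k$. No other $e_j$ is saturated together with $e_0$, so $2j\theta'\not\equiv0$ for $0<j<b$. Thus $b'=b$, and the $b$ points are again equally spaced. Those of $e_0$ and $e_k$ are consecutive, so $2k\theta'\equiv\pm1/b$. As $k$ is a unit modulo $b$, the result follows.
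\end{proof}

\subsection{Triangular components}

It remains to distinguish $\theta$ from $\theta+\frac12$. In this subsection we assume that $b$ is even and at least $4$, so that $\theta$ has denominator $2b$.

Let $C$ be a rigid curve whose non-separating nodes form, in the dual graph, three internally disjoint paths between two vertices. A \emph{cut} is a choice of nodes $e_1,e_2,e_3$, one on each path. It divides $C$ into two connected sides. Let $Y$ be one of them, and note that $w(Y)$ is odd. Any other node on the $i$-th path bounds, together with $e_i$, a subcurve lying along that path. Its weight is even, say $2j$, and we call $j$ the \emph{distance} of the node from the cut.

\begin{lemma}\label{lem:triangle}
\begin{enumerate}
\item Suppose that $\theta w(Y)\equiv\pm\frac1{2b}$ and that no distance is divisible by $b$. Then there is a toric component $R\cong\PP^2$ on which the $D_{e_i}$ are lines and all other $D_e$ are empty.
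\item Suppose that $\theta w(Y)\equiv\frac12\pm\frac1{2b}$ and that each side contains a bead passing through a node of the cut. Then no polytope $Q(L)$ is a triangle whose sides are given by $e_1,e_2,e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_i\in[0,1]$ be the number on the branch of $e_i$ in $Y$, and let $s\in(0,1)$ be the fractional part of $-\theta w(Y)$. The torus of \S\ref{sec:orbits} is given by $\eta_1+\eta_2+\eta_3\equiv s$. The circles of the three nodes $e_i$ divide it into a hexagon and the two triangles
\[
\Delta_0=\{\eta_1+\eta_2+\eta_3=s\},\qquad\Delta_1=\{\eta_1+\eta_2+\eta_3=s+2\}.
\]
A node at distance $j$ on the $i$-th path is saturated along a circle $\eta_i\equiv\pm2j\theta$. Write this as $\eta_i\equiv\tau$, where $\tau\in[0,1)$ is a multiple of $1/b$. The circle crosses $\Delta_0$ if $0<\tau<s$, and crosses $\Delta_1$ if $s<\tau<1$. If $\tau\ne0$, it is disjoint from the other closed triangle.

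In case (1), $\tau$ is never zero, and $s$ is $\frac1{2b}$ or $1-\frac1{2b}$. So one of the two triangles meets no further circle. It is the polytope of a tame orbit closure, which we may choose to be fixed by $A$. A smooth projective toric surface with three boundary divisors is $\PP^2$.

In case (2), the two beads give circles with $\tau\equiv2\theta$ and $\tau\equiv-2\theta$. As $b\ge4$ is even, one of these values is at most $\frac12-\frac1b$ and the other is at least $\frac12+\frac1b$. They lie on opposite sides of $s$, so both triangles are crossed and neither is a region.
\end{proof}

\subsection{The degree modulo $2g-2$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cycle}, after changing the sign of $\theta'$ we may assume that $2\theta'\equiv2\theta$. Suppose that $\theta'\equiv\theta+\frac12$. If $b=2$, then $\theta'\equiv-\theta$, as required. We derive a contradiction in all other cases. The roles of $\theta$ and $\theta'$ are symmetric, and we will exchange them when convenient.

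\medskip
\noindent\textbf{Case (1): $b$ is odd.} We may assume that $\theta$ has denominator $b$ and $\theta'$ has denominator $2b$. Smooth curves of weights $b$ and $2g-2-b$ meeting in three points give a wall stratum for $\theta$. Its codimension is $5$. For $\theta'$, each wall stratum has components of even weight, and therefore an even number of nodes. So its codimension is $3$ modulo $4$. By Proposition \ref{prop:wall}, one non-tame locus has a point of local codimension $5$ and the other does not, although the two are homeomorphic. This is a contradiction.

\medskip
In the remaining cases $b\ge4$ is even. We will construct a toric component $R\cong\PP^2$ by Lemma \ref{lem:triangle}(1), and transport it to a component $R'$ over $C'$. The polytope of $R'$ is then a triangle, since $R'$ has Euler characteristic $3$. The dual graph of $C'$ has first Betti number $2$ and valences at most $3$. If its non-separating edges formed two disjoint cycles, the polytope would be a rectangle. So they form three paths between two vertices. Nodes on the same path give parallel circles, so the sides of the triangle form a cut $e_1',e_2',e_3'$. The three characters of a cut have distinct supports. Hence Propositions \ref{prop:normal} and \ref{prop:transport}(2) show that, after renumbering, $\varepsilon_{e_i'}$ and $\varepsilon_{e_i}$ have the same support.

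\medskip
\noindent\textbf{Case (2): $b\ge4$ is even and $g\ne5$.} Define $l,m\in\{0,\dots,b-1\}$ by
\begin{equation}\label{eq:lm}
(5+2l)\theta\equiv\frac1{2b},\qquad(5+2m)\theta\equiv-\frac1{2b}.
\end{equation}
Then $l+m$ is $b-5$ or $2b-5$; in particular it is odd, hence positive. Exchanging $\theta$ and $\theta'$ changes $l$ by $b/2$ modulo $b$. If $b<g-1$, we arrange that $l\ge b/2\ge2$. If $b=g-1$, then $b\ge6$, and we arrange that $l<b/2$. This gives $l\le b-5$, since for $b=6$ the value $l=2$ is excluded by \eqref{eq:lm}. Thus $l+m=b-5$ when $b=g-1$. In both situations
\[
W=2g-2-10-2(l+m)
\]
is a non-negative multiple of $2b$, and $l\ge2$ whenever $W>0$.

Join two rational components $u,u'$ by three chains, of $2$, $2$ and $l+m$ beads. Let $e_1,e_2$ be the middle nodes of the first two chains. Let $e_3$ be the node on the third path with $l$ beads on the side of $u$. If $W>0$, insert between $u$ and the third chain one further bead and then a rational component $z$. Attach to $z$ a chain of $(W-4)/2$ beads followed by a tip. The inserted part has weight $W$, so the resulting rigid curve $C$ has genus $g$.

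The side of the cut containing $u'$ has weight $5+2m$. The distances that occur lie between $1$ and $b-1$, apart from $l+W/2-1$ and $l+W/2$ when $W>0$. These last two are congruent to $l-1$ and $l$ modulo $b$. So no distance is divisible by $b$, and Lemma \ref{lem:triangle}(1) gives $R\cong\PP^2$.

Now consider the cut of $C'$. By the equality of supports, it divides the first two chains in the middle, and divides the third into $l$ and $m$ beads. Choose a side $Y'$ containing no tip. Its dual graph is a tree with three outgoing edges, so $Y'$ consists of one rational component and one part of each of the three chains. Its weight is therefore $5+2l$ or $5+2m$. By \eqref{eq:lm},
\[
\theta'w(Y')\equiv\frac12\pm\frac1{2b}.
\]
There is a bead on each side of $e_1'$, so this contradicts Lemma \ref{lem:triangle}(2).

\medskip
\noindent\textbf{Case (3): $b=4$ and $g=5$.} We may assume that $\theta\equiv\pm\frac38$ and $\theta'\equiv\mp\frac18$. Let $C$ consist of two rational components joined by three single beads, so that $|A|=27$. Choose a cut whose sides have weights $3$ and $5$. Lemma \ref{lem:triangle}(1) gives $R\cong\PP^2$. Its stabilizer $\Gamma$ preserves the cut. The automorphism group of the dual graph is $S_3\times\Z/2$, and no element of order $3$ preserves this cut. Hence $81$ does not divide $|\Gamma|$.

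The curve $C'$ is isomorphic to $C$. By Lemma \ref{lem:triangle}(2), its cut cannot have weights $3$ and $5$. So it consists of the three nodes on one rational component. The proof of that lemma shows that at most one of the two triangles with these sides is a region. Thus the cut determines the multidegree of the open orbit in $R'$.

The multidegree in turn determines $R'$. The complement of each bead is connected, so an $A$-invariant line bundle must restrict on the bead to one with a linearization having equal eigenvalues at $p$ and $q$. The invariant line bundles of degree $k$ on $E$ are $\cO(ko)$ and $\cO(ko\pm(p-q))$, and only the first has this property. So the $A$-invariant line bundles of a given multidegree form a single $T$-orbit.

It follows that an automorphism of $C'$ which permutes the three beads cyclically preserves $R'\cong\PP^2$. It has a fixed point there, whose isotropy group also contains $A$. The order of that group is divisible by $81$, contradicting Proposition \ref{prop:transport}(3).
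\end{proof}

\end{document}
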